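\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\br}{br}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Exponents of perfect powers in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the denominator of a rational point on a fixed elliptic curve is a perfect power $z^l>1$, then $z\ge\exp(cl/(\log l)^2)$ for an effective constant $c>0$. Consequently, if the $m$th term of an elliptic divisibility sequence is an $l$th power greater than $1$, then $l\ll m\log 2m$. Nothing is assumed about the curve or the first term, so sequences generated by an integral point are included. The same lower bound holds for powers represented by binary forms and for Fermat equations with arbitrary coefficients. The proofs use an interpolation determinant whose non-vanishing comes from the semistability of a vector bundle.
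\end{abstract}

\maketitle

\section{Introduction}

The determination of the perfect powers in the Fibonacci sequence \cite{BMS} needs two tools. The modular method cannot bound the exponent by itself, because the term $1$ is an $l$th power for every $l$, and linear forms in logarithms supply the missing bound. The same difficulty appears for elliptic divisibility sequences, where there has been no substitute for the second tool.

Let $E/\Q$ be an elliptic curve given by a Weierstrass equation
\begin{equation}\label{we}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
with $a_i\in\Z$. A non-zero point $P\in E(\Q)$ has $x(P)=A_P/B_P^2$ with $A_P,B_P$ coprime integers and $B_P\ge1$.

\begin{defn}
If $P$ has infinite order, the \emph{elliptic divisibility sequence} generated by $P$ is $B_m=B_{mP}$, $m\ge 1$. Following Reynolds \cite{Rey}, a point $P$ is \emph{power integral} if $B_P$ is a perfect power.
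\end{defn}

Everest, Reynolds and Stevens \cite{ERS} deduced from Faltings' theorem that, for fixed $l\ge2$, only finitely many $B_P$ are $l$th powers. They asked whether $(B_m)$ contains finitely many perfect powers altogether, which is therefore a question about the exponent. Reynolds \cite{Rey} bounded the exponent when $2$ or $3$ divides $B_1$, and for Mordell curves when $B_1>1$. Alfaraj \cite{Alf} treated non-integral points on $y^2=x(x^2+b)$ with $b>0$. Nowroozi and Siksek \cite{NS} treated non-integral points on the real identity component of any curve of positive discriminant.

All of this work uses Frey curves and needs $B_1>1$. When $B_1=1$, the Frey curve attached to $P$ itself survives for every $l$. The estimate $\log B_m\ll m^2$ gives $l\ll m^2$ whenever $B_m=z^l>1$. Level lowering, where it applies, and $p$-adic logarithms show that $z$ exceeds a fixed power of $l$, but this saves only a logarithm. Our first theorem saves a square root.

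\begin{thm}\label{eds}
Let $(B_m)$ be any elliptic divisibility sequence. If $B_m=z^l$ with integers $z,l\ge2$, then
\[
l\le C\,m\log 2m,
\]
where $C$ is effectively computable in terms of \eqref{we} and $P$.
\end{thm}

This follows from a result about all power integral points, whatever the rank. It replaces the polynomial lower bound for $z$ by one which is almost exponential.

\begin{thm}\label{pip}
There is an effectively computable $c>0$, depending only on \eqref{we}, such that if $P\in E(\Q)$ and $B_P=z^l$ with integers $z,l\ge2$, then
\[
z\ge\exp\left(\frac{c\,l}{(\log l)^2}\right).
\]
\end{thm}

These theorems fall short of answering the question in \cite{ERS}, since the bound for $l$ grows with $m$. An inequality of $abc$ type would bound $l$ outright. A height bound of that kind has recently been announced by Alp\"oge and an anonymous collaborator; its statement is reproduced, as a hypothesis, in \cite[Assumption 1]{Asi}. We have not seen a proof, and nothing below depends on it.

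The proof of Theorem \ref{pip} begins with Siegel's reduction to a unit equation, in the form used in \cite{NS}. This produces a number $u$ which is nearly an $l$th power and is congruent to $1$ modulo $\fp^l$, for a prime $\fp$ dividing $z$. Estimates for $p$-adic logarithms such as \cite{Yu} lose a factor of about the norm of $\fp$, which may be as large as a power of $z$. We avoid this loss with an interpolation determinant in the style of Laurent \cite{Lau}.

Two ingredients of the determinant are taken from work of R.~Zhang on the $abc$ conjecture, as developed by Pasten \cite{Pas}: the monomials lie in a thin slab, and approximate roots of $u$ are corrected by small integers found with the pigeonhole principle. The inequality in \cite[Lemma 3.1]{Pas} has an error term exponential in the number of variables, whereas we need about $l$ variables. Our error term is logarithmic. This is achieved by using several points with decreasing weights, and by dividing out the factors which vanish when two points collide. The argument needs an asymptotically exact zero estimate, and we obtain one from semistability. That use of semistability was suggested by the work of Faltings and W\"ustholz \cite{FW} and by the arithmetic Bogomolov inequality \cite{Mor}.

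\subsection{Mordell curves and binary forms}

Reynolds \cite{Rey} conjectured that, on a fixed curve $y^2=x^3+D$, the equation $B_P=z^l$ forces $z=1$ for all large primes $l$. Theorem \ref{pip} confirms this in the range $z<\exp(cl/(\log l)^2)$. He also noted that his conjecture follows from one of Billerey \cite{Bil}, which makes the same prediction for values of a separable binary cubic form. Bennett and Dahmen \cite{BD} bound the exponent for Klein forms when an associated Thue--Mahler equation has no solutions. The next theorem needs no such hypothesis and allows any degree.

\begin{thm}\label{forms}
Let $F\in\Z[X,Y]$ be a separable binary form of degree at least $3$ and let $d$ be a non-zero integer. There is an effectively computable $c=c(F,d)>0$ such that every integer solution of
\[
F(a,b)=dz^l,\qquad \gcd(a,b)=1,\quad |z|\ge2,\quad l\ge 2,
\]
has $|z|\ge\exp(cl/(\log l)^2)$.
\end{thm}

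\subsection{Fermat equations}

The simplest equation with the same obstruction is $Ax^l+By^l+Cz^l=0$ with $A+B+C=0$. It is covered by

\begin{thm}\label{fermat}
Let $A,B,C$ be non-zero integers. There is an effectively computable $c=c(A,B,C)>0$ such that, if $l\ge2$ and $x,y,z$ are pairwise coprime integers with
\[
Ax^l+By^l+Cz^l=0,\qquad |xyz|\ge2,
\]
then $|xyz|\ge\exp(cl/(\log l)^2)$.
\end{thm}

\section{Properties of denominators}

This section reduces the study of $B_P$ to an equation $u+(1-u)=1$ in a fixed number field.

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value and put $n_v=[K_v:\Q_v]/[K:\Q]$. For $u\in K^*$ we have $\sum_vn_v\log|u|_v=0$, and the height of $u$ is $h(u)=\sum_vn_v\max(0,\log|u|_v)$. The letter $S$ denotes a finite set of places containing the infinite ones, and $\mathcal O_S$ is the ring of $S$-integers.

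\begin{thm}\label{known}
\begin{enumerate}[(i)]
\item If $\alpha,\beta\in K^*$ and $x,y\in\mathcal O_S^*$ satisfy $\alpha x+\beta y=1$, then
\[
\max(h(x),h(y))\le c\max(1,h(\alpha),h(\beta)),
\]
where $c$ is effectively computable in terms of $K$ and $S$.
\item The points $P\in E(\Q)$ for which $B_P$ is composed of primes from a given finite set have effectively bounded height.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem 1]{GY} for (i) and \cite{HH} for (ii).
\end{proof}

\begin{lem}\label{height}
Let $B\ge2$ be an integer and $u\in K\setminus\{0,1\}$. Suppose that $|\ord_\fp(u)|$ and $|\ord_\fp(1-u)|$ are at most $\ord_\fp(B)$ for all primes $\fp\notin S$. Then $h(u)\le c\log B$, where $c$ is effectively computable in terms of $K$ and $S$.
\end{lem}

\begin{proof}
We have $\sum_{v\notin S}n_v\bigl|\log|u|_v\bigr|\le\log B$. By the $S$-unit theorem we can write $u=\alpha x$, with $x\in\mathcal O_S^*$, so that the numbers $\log|\alpha|_v$, $v\in S$, differ from one another by $O(1)$. The product formula then gives $h(\alpha)\ll\log B$. Write $1-u=\beta y$ in the same way and apply Theorem \ref{known}(i).
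\end{proof}

\begin{lem}\label{siegel}
There are a number field $K$ and a set $S$, effectively determined by \eqref{we}, such that $\mathcal O_S$ is a principal ideal domain and the following holds. Let $P\in E(\Q)$ be non-zero and let $\fp_0\notin S$ be a prime of $K$ dividing $B_P$. Then there is $u\in K\setminus\{0,1\}$ with
\[
\ord_\fp(u),\ \ord_\fp(1-u)\in\{0,\pm2\ord_\fp(B_P)\}\quad\text{for all }\fp\notin S,
\]
and with $\ord_{\fp_0}(1-u)=2\ord_{\fp_0}(B_P)$.
\end{lem}

\begin{proof}
With $X=4x$ and $Y=4(2y+a_1x+a_3)$, equation \eqref{we} becomes $Y^2=\prod_{i=1}^3(X-\theta_i)$, where the $\theta_i$ are distinct algebraic integers. Let $K_1=\Q(\theta_1,\theta_2,\theta_3)$. Choose $S_1$ to contain the primes dividing $2\prod_{i<j}(\theta_i-\theta_j)$ and to make $\mathcal O_{S_1}$ principal. Let $K$ be obtained from $K_1$ by adjoining the square roots of all $S_1$-units, and let $S$ contain the places above $S_1$ and make $\mathcal O_S$ principal.

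As $B_P$ has an odd prime factor, $P$ does not have order $2$. So the three numbers $4A_P-\theta_iB_P^2$ are non-zero. They are pairwise coprime in $\mathcal O_{S_1}$ and their product is a square. Hence $4A_P-\theta_iB_P^2=\xi_i^2$ with $\xi_i$ an integer of $K$, and
\[
(\xi_i-\xi_j)(\xi_i+\xi_j)=(\theta_j-\theta_i)B_P^2\qquad(i\ne j).
\]
A prime $\fp\notin S$ dividing both factors on the left would divide $\xi_i$ and $B_P$, and so $A_P$. Thus one factor has order $0$ at $\fp$ and the other has order $2\ord_\fp(B_P)$. Choose the signs of $\xi_2$ and $\xi_3$ so that $\fp_0$ divides $\xi_1-\xi_2$ but not $\xi_1-\xi_3$. Then take
\[
u=\frac{\xi_2-\xi_3}{\xi_1-\xi_3},\qquad 1-u=\frac{\xi_1-\xi_2}{\xi_1-\xi_3}.\qedhere
\]
\end{proof}

\section{The determinant approach}\label{det}

Throughout this section $J,n,l,q$ are positive integers with $2\le J\le n\le l$, and $\lambda_1,\dots,\lambda_n$ are distinct elements of $\{0,1/l,\dots,(l-1)/l\}$. For $0\le j<J$ put $\eps_j=(J-j)/q$, and let
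\begin{equation}\label{eps}
\eps=\sum_j\eps_j=\frac{J(J+1)}{2q},\qquad
\sigma=\sum_jj\eps_j=\frac{J-1}{3}\,\eps.
\end{equation}
We assume that
\begin{equation}\label{small}
\eps\le n/l.
\end{equation}
In particular $\eps\le1$. The aim is the following inequality.

\begin{prop}\label{key}
Let $K$ be a number field and $\fq$ a positive power of a prime $\fp$ of $K$. Let $u,f_1,\dots,f_n\in K^*$, with $u$ not a root of unity, satisfy
\[
u\equiv1\pmod{\fq^q},\qquad f_i\equiv1\pmod{\fq}
\]
in the local ring at $\fp$. Put
\[
t=\frac{\log \mathrm N\fq}{[K:\Q]},\qquad
\eta=\sum_vn_v\eta_v,\qquad \eta_v=\max_i\bigl(\log|f_i|_v-\lambda_i\log|u|_v\bigr).
\]
Then
\[
t\le\eta+\frac{\eps\,h(u)}{n}+\frac{6\log n+9}{J-1}+2 .
\]
\end{prop}

Two features matter: $t$ and $\eta$ have the same coefficient, and $h(u)$ is divided by $n$.

\subsection{The matrix}

Let $D$ be a multiple of $nq$. It will tend to infinity, and in this section implied constants may depend on everything except $D$. Let $\mathcal Y$ be the set of $y\in\Z_{\ge0}^n$ with $|y|=y_1+\dots+y_n=D$, and put
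\[
M=\#\mathcal Y,\qquad w=\frac{\eps D}{n}\in\Z,\qquad \Omega=\frac{MD^2}{n(n+1)}.
\]
Summing over $\mathcal Y$,
\begin{equation}\label{moments}
\sum y_1=\frac{MD}{n},\qquad \sum y_1^2=2\Omega+O(MD),\qquad \sum y_1y_2=\Omega+O(MD).
\end{equation}

The \emph{columns} are the pairs $(x,y)\in\Z\times\mathcal Y$ with
\[
0\le x+\lambda\cdot y<w .
\]
There are $w$ of them for each $y$, so $N=wM$ in all.

For $0\le j<J$ and an integer $r\ge0$, let $e=e(j,r)$ be the least integer with $r<\eps_je$. The \emph{rows} are the triples $(j,r,\gamma)$ with $e\le D$, $\gamma\in\Z_{\ge0}^n$ and $|\gamma|=D-e$. Take variables $Z_j$ and $V_j=(V_{j1},\dots,V_{jn})$, and put $L_j=\sum_iV_{ji}X_i$. The entry in row $(j,r,\gamma)$ and column $(x,y)$ is
\begin{equation}\label{entry}
\binom xr Z_j^x\cdot[X^y]\bigl(L_j^eX^\gamma\bigr)=\binom xr Z_j^x\,\frac{e!}{(y-\gamma)!}\,V_j^{y-\gamma}.
\end{equation}
Here $[X^y]$ denotes the coefficient of $X^y$, and the entry is $0$ unless $y\ge\gamma$.

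For fixed $j$, setting $y=\gamma+(e,0,\dots,0)$ matches the rows with the pairs $(y,r)$ such that $y\in\mathcal Y$ and $0\le r<\eps_jy_1$. So the number of rows with this $j$ lies between $\eps_jMD/n$ and $\eps_jMD/n+M$, and there are at most $N+JM$ rows in all. By \eqref{moments}, the sums over the rows with fixed $j$ satisfy
\begin{equation}\label{rowsums}
\sum r=\eps_j^2\Omega+O(MD),\quad \sum e=\eps_j\Omega+O(MD),\quad \sum\gamma_i=\eps_j\Omega+O(MD).
\end{equation}
The second follows from the first because $e=r/\eps_j+O(1)$. The third is independent of $i$ by symmetry, and for $i=2$ it equals $\sum_y\lceil\eps_jy_1\rceil y_2$.

\subsection{A zero estimate from a semistable bundle}

\begin{lem}\label{zero}
Let $z_0,\dots,z_{J-1}\in\C^*$ be distinct and let $v_0,\dots,v_{J-1}\in(\C^*)^n$. At $Z_j=z_j$, $V_j=v_j$ the matrix \eqref{entry} has rank $N$.
\end{lem}

\begin{proof}
Let $\pi:Y\to\mathbb P^1$ be the smooth projective Galois cover whose function field is generated over $\C(Z)$ by $Z^{1/l}$ and the $(Z-z_j)^{1/q}$. Let $\delta$ be its degree and let $\mathbf e_i$ be the standard basis of $\C(Y)^n$. Let $\mathcal V_0$ be the trivial bundle on $Y$ with basis $Z^{\lambda_i}\mathbf e_i$. Enlarge it to a bundle $\mathcal V$ by adjoining the local section $(Z-z_j)^{-\eps_j}v_j$ at each point above $z_j$. Then $\deg\mathcal V=\delta\eps$.

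We claim that $\mathcal V$ is semistable. If not, let $\mathcal U$ be its maximal destabilizing subbundle, of rank $s$, so that $\deg\mathcal U>\delta\eps s/n$. By uniqueness $\mathcal U$ is Galois invariant, so its generic fibre is spanned by a subspace $U\subset\C(Z)^n$. Put $\mathcal U_0=\mathcal U\cap\mathcal V_0$. Then $\deg\mathcal U_0\le0$ and $\deg\mathcal U\le\deg\mathcal U_0+\delta\eps$.

Near a point above $z_j$, a section of $\mathcal V$ is $gv_j$ plus a regular vector, for some function $g$. If one of its coordinates vanishes identically then $g$ is regular, because $v_j$ has no zero coordinate. So if $U$ lay in a coordinate hyperplane we would have $\mathcal U=\mathcal U_0$, which is impossible. Hence $U$ lies in no coordinate hyperplane.

Give the monomial $Z^x\mathbf e_i$ the weight $x-\lambda_i$. Distinct monomials have distinct weights, all in $\frac1l\Z$. The \emph{span} of a non-zero element of $\C[Z^{\pm1}]^n$ is the difference between the largest and smallest weights of its monomials. Choose a basis $b_1,\dots,b_s$ of the saturated module $U\cap\C[Z^{\pm1}]^n$ for which the sum of the spans is least. The top monomials of the $b_k$ lie in distinct coordinates. Indeed, if two shared a coordinate, we could cancel the top monomial of the vector with the larger span by subtracting a monomial multiple of the other, and this would reduce its span. The same holds for the bottom monomials.

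Consider the rational section $b_1\wedge\dots\wedge b_s$ of $\det\mathcal U_0$. It has no zeros or poles above $\C^*$. Its total order above $0$ is $\delta$ times the sum of the bottom weights, and its total order above $\infty$ is $-\delta$ times the sum of the top weights. So $-\deg\mathcal U_0/\delta$ is the sum of the spans. A vector with $n_k$ non-zero coordinates has span at least $(n_k-1)/l$, and every coordinate occurs in some $b_k$. Hence $\deg\mathcal U_0\le-\delta(n-s)/l$. By \eqref{small},
\[
\deg\mathcal U\le\delta\Bigl(\eps-\frac{n-s}{l}\Bigr)\le\frac{\delta\eps s}{n}.
\]
This contradiction proves the claim.

Now suppose that the vector $(c_{x,y})$ is annihilated by every row, and put
\[
F(Z,T)=\sum c_{x,y}Z^x\frac{T^y}{y!},
\]
where $T_1,\dots,T_n$ is the basis dual to the $\mathbf e_i$. The row $(j,r,\gamma)$ says that $\partial_Z^r\partial_T^\gamma F(z_j,v_j)=0$. Fix $j$ and choose linear coordinates $T'$ in which $v_j=(1,0,\dots,0)$. Then the coefficient of $T'^{\,y}$ in $\partial_Z^rF(z_j,T)$ vanishes whenever $y_1\ge e(j,r)$, that is, whenever $r<\eps_jy_1$. So the coefficient of $T'^{\,y}$ in $F$ vanishes to order at least $\eps_jy_1$ at $z_j$. Above $z_j$ the dual bundle $\mathcal V^\vee$ has the local basis $(Z-z_j)^{\eps_j}T_1',T_2',\dots,T_n'$. Thus $F$ is a regular section of $\Sym^D\mathcal V^\vee$ there.

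Elsewhere $\mathcal V^\vee$ has the basis $Z^{-\lambda_i}T_i$, and
\[
Z^xT^y=Z^{x+\lambda\cdot y}\prod_i(Z^{-\lambda_i}T_i)^{y_i},\qquad 0\le x+\lambda\cdot y\le w-\tfrac1l.
\]
So $F$ is a global section of $\Sym^D\mathcal V^\vee\otimes\mathcal O\bigl((w-\frac1l)\pi^*\infty\bigr)$. Symmetric powers of a semistable bundle on a complex curve are semistable \cite[Corollary 6.4.14]{Laz}. This bundle is therefore semistable, and its slope is $\delta(w-1/l-\eps D/n)=-\delta/l<0$. Hence $F=0$.
\end{proof}

Embed $K$ in $\C$ and apply Lemma \ref{zero} at the point
\begin{equation}\label{point}
Z_j=u^j,\qquad V_j=(f_1^j,\dots,f_n^j).
\end{equation}
Select $N$ rows which are independent there, and let $\Delta\in\Z[Z_j^{\pm1},V_{ji}]$ be the determinant of these rows. At most $JM$ rows have been omitted. So if $N_j$ is the number of selected rows with first index $j$, and $d_j$ is the degree of $\Delta$ as a form in $V_j$, then
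\begin{equation}\label{Nd}
N_j=\frac{\eps_jMD}{n}+O(M),\qquad d_j=\eps_j\Omega+O(MD).
\end{equation}

\subsection{Orders of vanishing}

\begin{lem}\label{order}
Let $k$ be a field of characteristic $0$. Substitute elements of $k[[\tau]]$ for the $V_{ji}$, and units of $k[[\tau]]$ for the $Z_j$. Let $I\subset\{0,\dots,J-1\}$, let $\kappa\ge1$ be an integer, let $\zeta\in k^*$, and let $b_1,\dots,b_n$ be a basis of the linear forms in $X$ over $k$. Let $\mu_1,\dots,\mu_n\ge0$ and $\nu_j$ $(j\in I)$ be real numbers. Suppose that, for all $j\in I$,
\begin{itemize}
\item $Z_j\equiv\zeta\pmod{\tau^\kappa}$;
\item for each $i$, the coefficient of $b_i$ in $L_j$ has order at least $\nu_j-\mu_i$.
\end{itemize}
Then, with $|\mu|=\sum\mu_i$,
\[
\ord_\tau\Delta\ge\Bigl(\sum_{j\in I}\eps_j\bigl(\nu_j+|\mu|-\kappa\eps_j\bigr)-\frac{|\mu|^2+\sum\mu_i^2}{2\kappa}\Bigr)\Omega-O(MD).
\]
\end{lem}

\begin{proof}
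In the rows with $j\in I$, write $X^\gamma$ as a $k$-linear combination of monomials in the $b_i$. By multilinearity it suffices to treat a determinant in which these rows have $b^\gamma$ in place of $X^\gamma$ and are indexed by all but at most $JM$ of the triples $(j,r,\gamma)$ with $j\in I$.

For $s\ge0$ and $y'\in\mathcal Y$, let $R_{s,y'}\in k^N$ be the vector with entries $\zeta^x\binom xs[X^y]b^{y'}$. Put $U_j=Z_j/\zeta-1$. The identity
\[
\binom xr(1+U_j)^{x-r}=\sum_{s\ge r}\binom xs\binom srU_j^{s-r}
\]
shows that the row $(j,r,\gamma)$ is the $\tau$-adically convergent sum
\[
(1+U_j)^r\sum_{s\ge r}\sum_{y'\in\mathcal Y}\binom srU_j^{s-r}\,[b^{y'}]\bigl(L_j^eb^\gamma\bigr)\,R_{s,y'}.
\]
The coefficient of $R_{s,y'}$ has order at least
\[
\kappa(s-r)+e\nu_j-\mu\cdot(y'-\gamma)=(\kappa s-\mu\cdot y')+(e\nu_j+\mu\cdot\gamma-\kappa r).
\]
Expand the determinant multilinearly in these rows; the other rows have entries in $k[[\tau]]$. In a non-zero term the pairs $(s,y')$ are distinct. So the first brackets add up to at least the sum of all the negative values of $\kappa s-\mu\cdot y'$. By \eqref{moments} that sum is
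\[
-\sum_{y'\in\mathcal Y}\frac{(\mu\cdot y')^2}{2\kappa}+O(MD)=-\frac{|\mu|^2+\sum\mu_i^2}{2\kappa}\,\Omega+O(MD).
\]
By \eqref{rowsums}, the second brackets add up to $\sum_{j\in I}\eps_j(\nu_j+|\mu|-\kappa\eps_j)\Omega+O(MD)$, since each omitted row changes the sum by $O(D)$.
\end{proof}

\begin{lem}\label{factor}
There are integers $g_{jj'}=\eps_j\eps_{j'}\Omega+O(MD)$, all non-negative, such that
\[
\Delta=\Theta\prod_{j<j'}(Z_j-Z_{j'})^{g_{jj'}}\qquad\text{with }\Theta\in\Z[Z_j^{\pm1},V_{ji}].
\]
The value $\theta$ of $\Theta$ at the point \eqref{point} is non-zero and satisfies
\begin{equation}\label{padic}
n_\fp\log|\theta|_\fp\le-t\sigma\Omega+O(MD).
\end{equation}
\end{lem}

\begin{proof}
Fix $j<j'$ and put $Z_{j'}=Z_j+\tau$, with $k$ the field generated by the other variables. Apply Lemma \ref{order} with
\[
I=\{j,j'\},\quad\kappa=1,\quad b_1=L_j,\quad b_2=L_{j'},\quad\mu_1=\nu_j=\eps_j,\quad\mu_2=\nu_{j'}=\eps_{j'},
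\]
and all other $\mu_i$ zero. The coefficient of $\Omega$ is $\frac12\bigl((\eps_j+\eps_{j'})^2-\eps_j^2-\eps_{j'}^2\bigr)=\eps_j\eps_{j'}$. The $Z_j-Z_{j'}$ are non-associate primes of $\Z[Z_j^{\pm1},V_{ji}]$, so the factorization follows. We have $\theta\ne0$ because $\Delta$ does not vanish at \eqref{point}.

Next take new variables $A_j$ and $W_{ai}$, for $0\le j,a<J$ and $1\le i\le n$, and let $k$ be the field they generate. Substitute
\begin{equation}\label{subst}
Z_j=1+\tau^qA_j,\qquad V_{ji}=\sum_{a=0}^j\binom ja\tau^aW_{ai}.
\end{equation}
As $J\le n$, the forms $b_{a+1}=\sum_iW_{ai}X_i$ extend to a basis. Apply Lemma \ref{order} with $I=\{0,\dots,J-1\}$, $\kappa=q$ and all $\nu_j=J$, taking $\mu_{a+1}=J-a=q\eps_a$ for $a<J$ and all other $\mu_i$ zero. The coefficient of $\Omega$ is
\[
\sum_j\eps_j(J+q\eps-q\eps_j)-\frac q2\Bigl(\eps^2+\sum_j\eps_j^2\Bigr)=\sigma+q\sum_{j<j'}\eps_j\eps_{j'}.
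\]
Each $Z_j-Z_{j'}$ has order exactly $q$. So $\ord_\tau\Theta\ge\sigma\Omega-O(MD)$.

After multiplication by a monomial in the $Z_j$, the substitution \eqref{subst} turns $\Theta$ into an element of $\Z[\tau,A_j,W_{ai}]$ divisible by this power of $\tau$. Now specialize $\tau$ to a local generator of $\fq$, and put $A_j=(u^j-1)/\tau^q$ and $W_{ai}=((f_i-1)/\tau)^a$. These values are integral at $\fp$, and they turn \eqref{subst} into \eqref{point}. Since $u$ is a unit at $\fp$, this proves \eqref{padic}.
\end{proof}

\subsection{The size of the quotient}

Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial. Give the monomial $\prod_jZ_j^{\alpha_j}V_j^{\beta_j}$ the \emph{grade} $\sum_jj(\alpha_j+\lambda\cdot\beta_j)$. The \emph{breadth} $\br$ of a non-zero Laurent polynomial is the difference between the largest and smallest grades of its monomials. It is additive on products.

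\begin{lem}\label{size}
As $D\to\infty$,
\[
\br(\Theta)\le\frac{\eps\sigma}{n}\,\Omega+o(\Omega),\qquad
\log\|\Theta\|\le\bigl(\eps(2\log n+3)+2\sigma\bigr)\Omega+o(\Omega).
\]
\end{lem}

\begin{proof}
A term of $\Delta$ comes from a bijection between the selected rows and the columns. By \eqref{entry} its grade is $\sum j\,(x+\lambda\cdot y)$, summed over the matched pairs, plus a constant independent of the bijection. Number the columns $0,\dots,N-1$ in increasing order of $x+\lambda\cdot y$. Each interval $[a,a+1)$ with $a\in\{0,\dots,w-1\}$ contains exactly $M$ of these values, so the value at column $i$ is $i/M+O(1)$. Since $i$ is the number of earlier columns, $\sum j\,i$ is the sum, over all pairs of rows, of the index $j$ of whichever row is matched with the later column. Hence, by \eqref{Nd},
\[
\br(\Delta)\le\frac1M\sum_{j<j'}(j'-j)N_jN_{j'}+O(N)=\frac{n+1}{n}\,\vartheta\,\Omega+o(\Omega),
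\]
where $\vartheta=\sum_{j<j'}(j'-j)\eps_j\eps_{j'}\le\eps\sigma$. The product removed in Lemma \ref{factor} has breadth $\vartheta\Omega+o(\Omega)$. Subtracting gives the first inequality.

In \eqref{entry} we have $|x|\le D$ and $r\le e\le D$, so
\[
\Bigl|\binom xr\Bigr|\le\binom{D+r}{r}\le n^r\Bigl(1+\frac1n\Bigr)^{D+r}\le n^e\exp(2D/n).
\]
The multinomial coefficients $e!/(y-\gamma)!$ add up to $n^e$. The norms of the entries in one row therefore add up to at most $wn^{2e}\exp(2D/n)$. Since $ND/n=\frac{n+1}{n}\eps\Omega\le\frac32\eps\Omega$,
\[
\log\|\Delta\|\le N\log w+2\log n\sum_jd_j+\frac{2ND}{n}\le\eps(2\log n+3)\Omega+o(\Omega).
\]

It remains to control the divisions, which can be done separately in the coefficient of each monomial in the $V_{ji}$. In such a coefficient the exponents of $Z_j$ lie in an interval of length at most $wN_j$, because $0\le x+\lambda\cdot y<w$. Division does not increase these lengths. Suppose that a Laurent polynomial is divisible by $(Z_j-Z_{j'})^g$, with $g\ge1$, and that its largest and smallest exponents of $Z_{j'}$ differ by $H$. In the expansion
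\[
(Z_j-Z_{j'})^{-g}=Z_j^{-g}\sum_{i\ge0}\binom{g+i-1}{i}(Z_{j'}/Z_j)^i,
\]
only the terms with $i\le H-g$ contribute to the monomials of the quotient. So the division multiplies the norm by at most $\binom Hg\le2^H$. Each $j'$ occurs as the larger index in $j'$ pairs. Thus
\[
\log\|\Theta\|-\log\|\Delta\|\le(\log2)\,w\sum_jjN_j=(\log 2)\frac{n+1}{n}\,\eps\sigma\Omega+o(\Omega),
\]
which is at most $2\sigma\Omega+o(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The polynomial $\Theta$ is a form of degree $d_j$ in $V_j$. At the point \eqref{point}, a monomial of $\Theta$ of grade $g$ therefore has $v$-adic absolute value at most
\[
|u|_v^{\,g}\exp\Bigl(\eta_v\sum_jjd_j\Bigr).
\]
Use this to bound $|\theta|_v$ at every place $v\ne\fp$, with the extra factor $\|\Theta\|$ at the infinite places. Take the largest grade when $|u|_v>1$ and the smallest when $|u|_v<1$. At $\fp$ we have $|u|_\fp=1$ and $\eta_\fp=0$, and we use \eqref{padic} instead. The product formula for $\theta$ gives
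\[
t\sigma\Omega\le\eta\sum_jjd_j+\br(\Theta)h(u)+\log\|\Theta\|+o(\Omega).
\]
By \eqref{Nd}, $\sum_jjd_j=\sigma\Omega+o(\Omega)$. Apply Lemma \ref{size}, divide by $\sigma\Omega$ and let $D\to\infty$. The result follows because $\eps/\sigma=3/(J-1)$.
\end{proof}

\section{Proofs of Theorems \ref{eds} and \ref{pip}}

The constants in the next theorem do not depend on the prime $\fp$.

\begin{thm}\label{units}
Let $K$ be a number field and let $S$ be such that $\mathcal O_S$ is a principal ideal domain. There are effectively computable $l_0$ and $c>0$, depending only on $K$ and $S$, with the following property. Let $l\ge l_0$ and $u\in K\setminus\{0,1\}$. Suppose that the order of $u$ at every prime outside $S$ is divisible by $l$, and that $\ord_\fp(1-u)\ge l$ for some prime $\fp\notin S$. Then
\[
h(u)\ge\frac{c\,l^2}{(\log l)^2}.
\]
\end{thm}

\begin{proof}
Let $d=[K:\Q]$ and take $l_0>d$. If $u$ were a root of unity, $1-u$ would be a non-zero integer of norm at most $2^d$ in absolute value, contrary to $\ord_\fp(1-u)\ge l$. So $u$ is not a root of unity.

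First we construct approximations to the powers $u^{k/l}$. Fix fundamental $S$-units $\omega_1,\dots,\omega_s$ and write $u=\zeta\beta^l\prod_i\omega_i^{m_i}$, with $\zeta$ a root of unity and $\beta\in K^*$. For $0\le k<l$ put
\[
u_k=\beta^k\prod_i\omega_i^{\lfloor km_i/l\rfloor}.
\]
Each $u_k$ is a unit at $\fp$, and for every place $v$,
\begin{equation}\label{round}
\log|u_k|_v-\frac kl\log|u|_v\le\sum_i\bigl|\log|\omega_i|_v\bigr|.
\end{equation}
Put $c_1=\sum_vn_v\sum_i\bigl|\log|\omega_i|_v\bigr|$ and $G=c_1+4$. Let $a=\lceil dG/\log2\rceil$, $\fq=\fp^a$ and $q=\lfloor l/a\rfloor$. Then $u\equiv1\pmod{\fq^q}$ and $t=d^{-1}\log \mathrm N\fq\ge G$. Put $X=\exp(t-G)\ge1$.

Next we correct the $u_k$ modulo $\fq$. Let $\mathcal R$ be the set of integers $\rho$ of $K$ with $\rho\notin\fp$ and $|\rho|_v\le X$ at all infinite places. It contains $1$, and at least one of $\rho$ and $\rho+1$ always lies outside $\fp$. Counting lattice points therefore gives $\#\mathcal R\ge c_2X^d$, where $c_2>0$ depends only on $K$. The elements of $\mathcal R$ are distinct modulo $\fq$, since $(2X)^d<\mathrm N\fq$.

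There are at least $c_2\exp(-dG)\,l\,\mathrm N\fq$ pairs $(k,\rho)$ with $0\le k<l$ and $\rho\in\mathcal R$. So there are
\[
n\ge c_3l,\qquad c_3=c_2\exp(-dG),
\]
distinct pairs $(k_i,\rho_i)$ for which the products $\rho_iu_{k_i}$ are all congruent modulo $\fq$. The $k_i$ are distinct, because the elements of $\mathcal R$ are distinct modulo $\fq$. Put
\[
\lambda_i=\frac{k_i}{l},\qquad f_i=\frac{\rho_iu_{k_i}}{\rho_1u_{k_1}}\equiv1\pmod\fq .
\]
By the product formula, the common denominator of the $f_i$ does not affect the quantity $\eta$ in Proposition \ref{key}. So \eqref{round} gives
\[
\eta\le\log X+c_1=t-4 .
\]

Take $J=\lceil6\log l\rceil+10$. Then $(6\log n+9)/(J-1)\le1$ and $\eps=J(J+1)/(2q)\ll(\log l)^2/l$. If $l_0$ is large enough then $J\le n$ and $\eps\le c_3\le n/l$, so the hypotheses of Section \ref{det} hold. Proposition \ref{key} gives $4\le\eps h(u)/n+3$. Hence $h(u)\ge n/\eps\gg l^2/(\log l)^2$.
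\end{proof}

\begin{proof}[Proof of Theorem \ref{pip}]
Since $z\ge2$, any effectively bounded range of $l$ can be covered by decreasing $c$. Take $K$ and $S$ from Lemma \ref{siegel}. If every prime of $K$ dividing $z$ lies in $S$, then Theorem \ref{known}(ii) bounds $B_P=z^l$, and hence $l$. So assume that $l\ge l_0$ and that some $\fp_0\notin S$ divides $z$. The number $u$ given by Lemma \ref{siegel} satisfies the hypotheses of Theorem \ref{units}, and those of Lemma \ref{height} with $B=z^{2l}$. Therefore
\[
\frac{l^2}{(\log l)^2}\ll h(u)\ll l\log z,
\]
with effective implied constants depending only on \eqref{we}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eds}]
The canonical height is a quadratic form and differs from $\frac12h(x(\cdot))$ by an effectively bounded amount \cite[Chapter VIII]{Sil}. So $\log B_m\ll m^2$. By Theorem \ref{pip},
\[
\frac{l^2}{(\log l)^2}\ll l\log z=\log B_m\ll m^2 .
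\]
Thus $l/\log l\ll m$, which gives $l\ll m\log2m$.
\end{proof}

\section{The equations $F(a,b)=dz^l$ and $Ax^l+By^l+Cz^l=0$}

As before, any effectively bounded range of $l$ may be ignored.

\begin{proof}[Proof of Theorem \ref{forms}]
Let $K$ be a splitting field of $F$. Write $F=F_0\prod_i\ell_i$, where $F_0\in K^*$ and the $\ell_i$ are pairwise non-proportional linear forms whose coefficients are integers of $K$. Choose $S$ so that $\mathcal O_S$ is principal and so that $d$, $F_0$ and the determinants of all pairs $\ell_i,\ell_j$ are $S$-units. Since $\gcd(a,b)=1$, a prime $\fp\notin S$ divides at most one of the numbers $\ell_i(a,b)$. So each of them has order $0$ or $l\ord_\fp(z)$ at $\fp$.

If some prime $\fp_0\notin S$ divides $z$, number the factors so that it divides $\ell_1(a,b)$. There are $S$-units $\kappa_1,\kappa_2$ with $\kappa_1\ell_1+\kappa_2\ell_2=\ell_3$. Put
\[
u=\frac{\kappa_2\ell_2(a,b)}{\ell_3(a,b)},\qquad 1-u=\frac{\kappa_1\ell_1(a,b)}{\ell_3(a,b)}.
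\]
If there is no such $\fp_0$, then $u$ and $1-u$ are $S$-units and Theorem \ref{known}(i) bounds $h(u)$. As $u$ determines $(a,b)$ up to sign, this bounds $l$. Otherwise Theorem \ref{units} and Lemma \ref{height}, with $B=|z|^l$, give $l^2/(\log l)^2\ll h(u)\ll l\log|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fermat}]
Take $K=\Q$ and let $S$ consist of the infinite place and the primes dividing $ABC$. If a prime outside $S$ divides $xyz$, we may assume by symmetry that it divides $z$. Put
\[
u=-\frac{Ax^l}{By^l},\qquad 1-u=-\frac{Cz^l}{By^l}.
\]
If there is no such prime, then Theorem \ref{known}(i) bounds the heights of $u$ and $1-u$. Since $x,y,z$ are pairwise coprime, this bounds $|xyz|^l$, and hence $l$. Otherwise Theorem \ref{units} gives
\[
\frac{l^2}{(\log l)^2}\ll h(u)\le l\log|xyz|+\log|AB|.\qedhere
\]
\end{proof}

\end{document}
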